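\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm]{geometry}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{hyperref}

\title{A short proof of the dimension reduction\\ for an electro-elastic saddle-point problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}_3}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bfk}{\boldsymbol{k}}
\newcommand{\bfkappa}{\boldsymbol{\kappa}}
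\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\nch}{n_{\mathrm{ch}}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Cof}{Cof}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Buryachenko, Glitzky, Liero, and Zwicknagl derived a bending model for a prestrained dielectric plate from a three-dimensional saddle-point problem. We give a short proof of their main theorem, in which the geometric rigidity estimate is the only input beyond textbook analysis. The recovery sequence is obtained by mollifying the Kirchhoff ansatz at the scale of the thickness, so that neither smooth isometries nor a truncation of the deformation are needed. The electrostatic part rests on two pointwise bounds and a comparison with the zero potential. We also correct the effective permittivity. The original statement holds for all charge densities exactly when the permittivity varies across the thickness by a scalar factor. The corrected statement contains this case and holds without restriction.
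\end{abstract}

\tableofcontents

\section{Introduction}

Rigorous derivations of bending theories for thin plates go back to the rigidity estimate of Friesecke, James, and M\"uller \cite{FJM1,FJM2}. Their approach was extended to prestrains of the order of the thickness by Schmidt \cite{Sch}, by Agostiniani, Lucantonio, and Lu\v{c}i\'c \cite{ALL}, and by Padilla-Garza \cite{PG}. Bartels et al.\ \cite{BGNPP} coupled such a plate to a director field, whose Dirichlet energy is measured in the deformed configuration.

This paper concerns the electro-elastic plate of Buryachenko, Glitzky, Liero, and Zwicknagl \cite{BGLZ}. For the thickness $\eps$, its free energy is the difference
\[
\calF_\eps(y,\varphi)=\calM_\eps(y)-\calE_\eps(y,\varphi)
\]
of a mechanical and an electrostatic part. It is minimized in the deformation $y$ and maximized in the potential $\varphi$. The main result \cite[Theorem 4.4]{BGLZ} consists of a compactness statement and four asymptotic bounds. As in the epi/hypo-convergence theory of Attouch and Wets \cite{AW}, these imply that limits of saddle points are saddle points of a two-dimensional functional.

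The proof in \cite{BGLZ}, which is the only one known to us, draws on several substantial results. The a priori estimates pass through the Healey--Kr\"omer theorem \cite{HK} and the Poisson equation. Compactness of the deformations is quoted from \cite{FJM1} and the mechanical lower bound from \cite{PG}. The upper bound uses the density of smooth isometric immersions, due to Pakzad \cite{Pak} and Hornung \cite{Hor}, and regularizes two correctors by auxiliary minimization problems. We prove all parts of the theorem from the rigidity estimate alone. There are two simplifications.

The first concerns the recovery sequence. The gradient of the Kirchhoff ansatz $y+\eps x_3\nu_y$ need not be uniformly close to $\SO$ when $y$ is only a $W^{2,2}$ isometry. The usual remedies are the density theorem, as in \cite{ALL,BGLZ}, or a Lusin-type truncation, as in \cite{FJM1,LP}. We instead convolve the ansatz with an even kernel of width $\eps$. This changes the frame $(\nabla'y|\nu_y)\in W^{1,2}$ by $o(\eps)$ in $L^2$, which does not affect the limiting strain. Since the midplane is two-dimensional, the mollified frame is uniformly close to $\SO$. The same convolution supplies the second derivatives required by the energy.

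The second concerns the electrostatics. Comparing $\varphi_\eps$ with the zero potential gives all a priori bounds, so no Poisson equation has to be solved. The pulled-back permittivity is dominated by the sixth power of the quantity that the stored energy controls. The passage to the limit then follows from the theorems of Vitali and Egorov.

Several ingredients are borrowed. That mollified $W^{1,2}$ maps on a planar domain stay uniformly close to their target is an observation of Schoen and Uhlenbeck \cite{SU}. We have not seen it combined with convolution at the scale $\eps$ to produce a plate recovery sequence, although regularizations that slightly violate the isometry constraint occur in the finite element analysis of \cite{BNN}. The ansatz that we mollify is the one of \cite{ALL,BGLZ}. Our proofs of compactness and of the mechanical lower bound are condensed versions of those in \cite{FJM1} and \cite[Theorem 6]{FJM2}. The H\"older estimate for the potential comes from \cite{BGNPP,BGLZ}.

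One point of the statement in \cite{BGLZ} has to be corrected. There, the permittivity $\bfk$ is first averaged over the thickness and then relaxed with respect to the transverse field. In general these operations must be performed in the opposite order. Both orders agree if $\bfk$ varies across the thickness only by a scalar factor, for instance if it is isotropic or independent of $x_3$. In that case our Theorem~\ref{thm:main} gives exactly the conclusions of \cite[Theorem 4.4]{BGLZ}. For every other $\bfk$, the original statement fails for some charge density (Proposition~\ref{prop:sharp}), whereas Theorem~\ref{thm:main} still applies.

Outline of the paper: Section~\ref{sec:setup} describes the two models and the assumptions. Section~\ref{sec:prelim} contains pointwise estimates and the compactness results. The main theorem is stated and proved in Section~\ref{sec:main}, and Section~\ref{sec:concl} shows that the correction is necessary. The appendix records the rigidity estimate and two elementary lemmas.

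\section{Setup for the electro-elastic plate}\label{sec:setup}

\subsection{Notation}

\begin{itemize}
\item $\omega\subset\R^2$ is open, bounded, and convex, $J:=(-\frac12,\frac12)$, and $\Omega:=\omega\times J$. Points are written $x=(x',x_3)$. Functions on $\omega$ are also regarded as functions on $\Omega$, and $\ol f(x'):=\int_Jf(x',t)\dd t$ is the thickness average.
\item $\nabla':=(\partial_1,\partial_2)$, $\nabla_\eps:=(\nabla',\eps^{-1}\partial_3)$, and $\nabla_\eps^2:=\nabla_\eps\nabla_\eps$.
\item For $F\in\R^{3\times3}$, the symmetric part is $F_\sym$ and the upper left block is $F_{2\times2}$. We put $\rho(F):=\max\{|F|,(\det F)^{-1/2}\}$ if $\det F>0$, and $\rho(F):=\infty$ otherwise.
\item $D_r(a)\subset\R^2$ is the open disc of radius $r$ around $a$. We fix an even function $0\le\eta\in C_c^\infty(D_1(0))$ with integral one and write $[f]_\eps:=\eps^{-2}\eta(\cdot/\eps)*f$.
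\item $\eps$ runs through a null sequence and is taken small, subsequences are not relabeled, and $c$ denotes constants independent of $\eps$.
\end{itemize}

\subsection{Assumptions and the three-dimensional energy}

We start from the rescaled, dimensionless form of the model and keep the labels of \cite{BGLZ}.
\begin{enumerate}[label=(A\arabic*)]
\item The stored energy $W:\Omega\times\R^{3\times3}\to[0,\infty]$ is a Borel function. There are $C_W>0$, $q_W>6$, quadratic forms $Q_3(x,\cdot)$, and a monotone $r_W:[0,\infty)\to[0,\infty]$ with $r_W(0+)=0$ such that, for a.e.\ $x$ and all $F$,
\begin{enumerate}[label=(W\arabic*)]
\item $W(x,RF)=W(x,F)$ for all $R\in\SO$;
\item $W(x,F)\ge C_W^{-1}\dist^2(F,\SO)$, and $W(x,F)\le C_W\dist^2(F,\SO)$ whenever $\dist^2(F,\SO)\le C_W^{-1}$;
\item $|W(x,\Id+F)-\frac12Q_3(x,F)|\le|F|^2r_W(|F|)$;
\item $W(x,F)\ge C_W^{-1}\rho(F)^{q_W}-C_W$.
\end{enumerate}
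\item The hyperstress potential $H_*$ is continuous with $0\le H_*(G)\le K_H(1+|G|^{q_H})$, where $q_H>3$. Its weight is $\eps^{\alpha_H}$ with $\alpha_H\ge2+q_H$.
\item The prestrain is $M_\eps=\Id+\eps B$ with $B\in L^\infty(\Omega,\Sym(3))$.
\item The coupling constants $\beta,\gamma>0$ do not depend on $\eps$.
\item $\nch\in L^\infty(\Omega)$, and $\bfk\in L^\infty(\Omega,\Sym(3))$ satisfies $\bfk\ge\kappa_0\Id$ for some $\kappa_0>0$.
\end{enumerate}
As in \cite{BGLZ}, the recovery sequence for the deformation requires in addition:
\begin{enumerate}[label=(A6)]
\item $W$ does not depend on $x_3$, and $\curl\curl\ol B_{2\times2}=0$ in the sense of distributions on $\omega$. The inner curl acts row by row.
\end{enumerate}

\begin{remark}
These conditions follow from those of \cite{BGLZ}, where $\alpha_H>2+2q_H$ is imposed (Remark~2.3 there). We do not use the $C^2$ regularity of $W$, nor the convexity, coercivity, or frame indifference of $H_*$.
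\end{remark}

The state spaces are
\begin{align*}
\calY_1&:=\big\{y\in W^{2,q_H}(\Omega,\R^3):\ (\det\nabla y)^{-1}\in L^{q_W/2}(\Omega),\ \textstyle\int_\Omega y\dd x=0\big\},\\
\calV_1&:=\big\{\varphi\in W^{1,2}(\Omega):\ \textstyle\int_\Omega\varphi\dd x=0\big\}.
\end{align*}
With the abbreviations
\[
w_\eps(x,F):=\eps^{-2}W(x,FM_\eps(x)^{-1})\det M_\eps(x),\qquad
\bfkappa(x,F):=(\det F)F^{-1}\bfk(x)F^{-\top},
\]
the energies read
\begin{align*}
\calM_\eps(y)&:=\int_\Omega w_\eps(x,\nabla_\eps y)+\eps^{\alpha_H-2}H_*(\nabla^2_\eps y)\dd x,\\
\calE_\eps(y,\varphi)&:=\frac\beta2\int_\Omega\bfkappa(x,\nabla_\eps y)\nabla_\eps\varphi\cdot\nabla_\eps\varphi\dd x-\gamma\int_\Omega\nch\varphi\dd x.
\end{align*}
If $\calM_\eps(y)<\infty$, then $\det\nabla_\eps y>0$ a.e., so $\calE_\eps(y,\varphi)\in(-\infty,\infty]$ is well defined, and we set $\calF_\eps:=\calM_\eps-\calE_\eps$. Otherwise $\calF_\eps(y,\cdot):=+\infty$. We will not need to know beforehand that $\calE_\eps$ is finite.

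\subsection{The two-dimensional energy}

The limiting spaces are
\begin{align*}
\calY_0&:=\big\{y\in W^{2,2}(\omega,\R^3):\ \nabla'y^\top\nabla'y=\mathbb I_2,\ \textstyle\int_\omega y\dd x'=0\big\},\\
\calV_0&:=\big\{\varphi\in W^{1,2}(\omega):\ \textstyle\int_\omega\varphi\dd x'=0\big\}.
\end{align*}
The zero mean in $\calY_0$, which is left implicit in \cite{BGLZ}, is inherited from $\calY_1$. For $y\in\calY_0$ let $\nu_y:=\partial_1y\times\partial_2y$, $R_y:=(\nabla'y|\nu_y)$, and $\Pi_y:=\nabla'y^\top\nabla'\nu_y$. Then $R_y\in W^{1,2}(\omega,\R^{3\times3})$ takes values in $\SO$.

Since $\dist(\Id+tG,\SO)=|tG_\sym|+O(t^2)$, conditions (W2) and (W3) give
\[
2C_W^{-1}|G_\sym|^2\le Q_3(x,G)\le2C_W|G_\sym|^2 .
\]
In particular, $Q_3(x,G)$ depends only on $G_\sym$. Hence
\begin{equation}\label{eq:Q2}
Q_2(x,G_{2\times2}):=\min_{z\in\R^3}Q_3(x,G+z\otimes e_3)
\end{equation}
depends only on the symmetric part of $G_{2\times2}$. The minimizer $z$ is linear in $G$, with coefficients in $L^\infty(\Omega)$. The bending energy is
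\[
\calM_0(y):=\frac12\int_\omega\min_{s\in\R^{2\times2}}\int_JQ_2\big(x,x_3\Pi_y(x')+s-B_{2\times2}(x)\big)\dd x_3\dd x'.
\]

For the electrostatic part, put $K_y(x):=\bfkappa(x,R_y)=R_y^\top\bfk R_y$ and, for $m\in L^2(\Omega)$,
\[
\calE_*(y,\varphi,m):=\frac\beta2\int_\Omega K_y\binom{\nabla'\varphi}{m}\cdot\binom{\nabla'\varphi}{m}\dd x-\gamma\int_\Omega\nch\varphi\dd x .
\]
We define
\begin{equation}\label{eq:E0}
\calE_0(y,\varphi):=\min_{m\in L^2(\Omega)}\calE_*(y,\varphi,m),\qquad\calF_0:=\calM_0-\calE_0 .
\end{equation}
The unique minimizer is $m_{y,\varphi}:=\mu(K_y)\cdot\nabla'\varphi$, where $\mu(K):=-(K_{13},K_{23})/K_{33}$. Thus the effective permittivity is the thickness average of the Schur complement of the $(3,3)$ entry of $K_y$.

The functional in \cite{BGLZ} uses the Schur complement of the average $\ol{K_y}$ instead, that is,
\[
\calE_0^\av(y,\varphi):=\min_{m\in L^2(\omega)}\calE_*(y,\varphi,m).
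\]
Clearly $\calE_0\le\calE_0^\av$, with equality at $(y,\varphi)$ if and only if $m_{y,\varphi}$ does not depend on $x_3$. Since $\mu$ is homogeneous of degree zero, equality holds everywhere under the condition
\begin{equation}\label{eq:P}
\bfk(x)=a(x)\,\ol\bfk(x')\quad\text{a.e.\ in $\Omega$, for some scalar function $a$}.\tag{P}
\end{equation}

\section{Preliminary results}\label{sec:prelim}

Assumptions (A1)--(A5) are in force from now on.

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:point}
For a.e.\ $x$, all $F,G\in\R^{3\times3}$, and all $R\in\SO$, we have
\begin{gather}
\eps^{-2}\dist^2(F,\SO)+\rho(F)^{q_W}\le c\,(1+w_\eps(x,F)),\label{eq:coer}\\
w_\eps(x,F)\le c\,\big(1+\eps^{-2}\dist^2(F,\SO)\big)\quad\text{if }\dist(F,\SO)\le1/c,\label{eq:upper}\\
\big|w_\eps(x,R(\Id+\eps G))-\tfrac12Q_3(x,G-B)\big|\le c\,(1+|G|^2)\big(\eps+r_W(c\eps(1+|G|))\big).\label{eq:lin}
\end{gather}
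If $\det F>0$ and $\xi\in\R^3$, then
\begin{equation}\label{eq:kappa}
|\bfkappa(x,F)|\le c\,\rho(F)^6,\qquad|\xi|^2\le c\,\rho(F)^4\,\bfkappa(x,F)\xi\cdot\xi .
\end{equation}
\end{lemma}

\begin{proof}
Multiplication by $M_\eps^{\pm1}=\Id+O(\eps)$ changes $\eps+\dist(F,\SO)$ and $\rho(F)$ by bounded factors. So \eqref{eq:coer} and \eqref{eq:upper} follow from (W2) and (W4). Next, $(\Id+\eps G)M_\eps^{-1}=\Id+\eps X$ with $X=(G-B)M_\eps^{-1}$. Conditions (W1) and (W3) then give \eqref{eq:lin}, because $|X-(G-B)|\le c\eps(1+|G|)$ and $\det M_\eps=1+O(\eps)$. Finally, $|\bfkappa|\le c|\Cof F|^2/\det F\le c|F|^4/\det F$, and $\bfkappa\xi\cdot\xi\ge\kappa_0\det F\,|F^{-\top}\xi|^2\ge\kappa_0\det F\,|F|^{-2}|\xi|^2$.
\end{proof}

\subsection{Boundedness and compactness}

Let $\omega_\eps:=\{x'\in\omega:\dist(x',\partial\omega)>3\eps\}$.

\begin{lemma}[Deformations]\label{lem:def}
Let $y_\eps\in\calY_1$ satisfy $\calM_\eps(y_\eps)\le C$, and put $F_\eps:=\nabla_\eps y_\eps$. There are measurable maps $R_\eps:\omega\to\SO$ with
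\begin{equation}\label{eq:rot}
\|F_\eps-R_\eps\|_{L^2(\omega_\eps\times J)}\le c\eps .
\end{equation}
Along a subsequence, $y_\eps\to y_0$ in $W^{1,2}(\Omega)$ and $F_\eps\to R_{y_0}$ in $L^2(\Omega)$ for some $y_0\in\calY_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:coer}, $F_\eps$ is bounded in $L^{q_W}$, and $\delta_\eps:=\dist(F_\eps,\SO)$ satisfies $\|\delta_\eps\|_{L^2}\le c\eps$. Set $P_\eps:=[\,\ol{F_\eps}\,]_\eps$, where $\ol{F_\eps}$ is extended by zero.

Suppose $D_{2\eps}(a)\subset\omega$. We apply Theorem~\ref{thm:rig} to $y_\eps(x',x_3/\eps)$ on $D_{2\eps}(a)\times\eps J$, which is a scaled copy of a fixed cylinder. This gives $R_a\in\SO$ with $\|F_\eps-R_a\|_{L^2(D_{2\eps}(a)\times J)}\le c\|\delta_\eps\|_{L^2(D_{2\eps}(a)\times J)}$. Since $P_\eps-R_a=[\,\ol{F_\eps}-R_a]_\eps$, Young's convolution inequality yields
\[
\int_{D_\eps(a)\times J}|F_\eps-P_\eps|^2+\eps^2|\nabla'P_\eps|^2\dd x\le c\int_{D_{2\eps}(a)\times J}\delta_\eps^2\dd x .
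\]
Summing over all such $a\in\eps\mathbb Z^2$, we obtain
\begin{equation}\label{eq:P-est}
\|F_\eps-P_\eps\|_{L^2(\omega_\eps\times J)}\le c\eps,\qquad\|\nabla'P_\eps\|_{L^2(\omega_\eps)}\le c .
\end{equation}
Let $R_\eps(x')$ be a rotation nearest to $P_\eps(x')$, chosen measurably. Then $|F_\eps-R_\eps|\le2|F_\eps-P_\eps|+\delta_\eps$, which proves \eqref{eq:rot}.

By \eqref{eq:P-est} and Rellich's theorem, a subsequence of $P_\eps$ converges in $L^2_{\rm loc}(\omega)$ to some $R\in W^{1,2}(\omega,\R^{3\times3})$. Thus $F_\eps\to R$ in measure, hence in $L^2(\Omega)$ by the $L^{q_W}$ bound, and $R\in\SO$ a.e. It follows that $\nabla y_\eps\to(Re_1|Re_2|0)$ in $L^2$. By Poincar\'e's inequality, $y_\eps$ converges in $W^{1,2}$ to some $y_0\in\calY_0$, and $R=R_{y_0}$.
\end{proof}

\begin{lemma}[Permittivities]\label{lem:perm}
Let $u_\eps\in\calY_1$ satisfy $\calM_\eps(u_\eps)\le C$ and $\nabla_\eps u_\eps\to R_u$ in $L^2$ for some $u\in\calY_0$. Then $K_\eps:=\bfkappa(\cdot,\nabla_\eps u_\eps)\to K_u$ in $L^1(\Omega)$. Moreover, if $Z_\eps\wto Z$ in $L^1(\Omega,\R^3)$, then
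\begin{equation}\label{eq:lsc}
\liminf_{\eps\to0}\int_\Omega K_\eps Z_\eps\cdot Z_\eps\dd x\ge\int_\Omega K_uZ\cdot Z\dd x .
\end{equation}
\end{lemma}

\begin{proof}
The tensors $K_\eps$ converge to $K_u$ in measure. They are bounded in $L^{q_W/6}$ by \eqref{eq:coer} and \eqref{eq:kappa}. As $q_W>6$, Vitali's theorem gives convergence in $L^1$.

For \eqref{eq:lsc}, pass to a subsequence that attains the lower limit and converges a.e. Given $\delta\in(0,1)$, Egorov's theorem provides a set $S$ with $|\Omega\setminus S|<\delta$ on which $K_\eps\ge(1-\delta)K_u$ for small $\eps$; here we use $K_u\ge\kappa_0\Id$. Since $K_\eps\ge0$ everywhere, weak lower semicontinuity of convex integrals bounds the left-hand side of \eqref{eq:lsc} from below by $(1-\delta)\int_SK_uZ\cdot Z\dd x$. Now let $\delta\to0$.
\end{proof}

The sequences considered in the main theorem are those with
\begin{equation}\label{eq:H}
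(y_\eps,\varphi_\eps)\in\calY_1\times\calV_1,\qquad
\calF_\eps(y_\eps,\wh\varphi)\le\calF_\eps(y_\eps,\varphi_\eps)\le C\quad\text{for all }\wh\varphi\in\calV_1 .
\end{equation}

\begin{proposition}\label{prop:comp}
Assume \eqref{eq:H} and let $p_W:=2/(1+4/q_W)$. Then $\calM_\eps(y_\eps)\le C$, and there are $y_0\in\calY_0$, $\varphi_0\in\calV_0$, and $m_0\in L^2(\Omega)$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\begin{aligned}
y_\eps&\to y_0\ \text{ in }W^{1,2}(\Omega,\R^3),&\qquad\nabla_\eps y_\eps&\to R_{y_0}\ \text{ in }L^2(\Omega,\R^{3\times3}),\\
\varphi_\eps&\to\varphi_0\ \text{ in }L^2(\Omega),&\nabla_\eps\varphi_\eps&\wto(\nabla'\varphi_0,m_0)\ \text{ in }L^{p_W}(\Omega,\R^3).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The choice $\wh\varphi=0$ in \eqref{eq:H} gives $\calM_\eps(y_\eps)\le C$ and $\calE_\eps(y_\eps,\varphi_\eps)\le0$. The first line of \eqref{eq:conv} therefore follows from Lemma~\ref{lem:def}.

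Let $Z_\eps:=\nabla_\eps\varphi_\eps$ and $A_\eps:=\int_\Omega\bfkappa(x,\nabla_\eps y_\eps)Z_\eps\cdot Z_\eps\dd x$. By $\calE_\eps(y_\eps,\varphi_\eps)\le0$ and Poincar\'e's inequality, $A_\eps\le c\|Z_\eps\|_{L^{p_W}}<\infty$. On the other hand, \eqref{eq:kappa}, H\"older's inequality with $\frac1{p_W}=\frac2{q_W}+\frac12$, and \eqref{eq:coer} give
\[
\|Z_\eps\|_{L^{p_W}}\le c\,\|\rho(\nabla_\eps y_\eps)\|_{L^{q_W}}^2A_\eps^{1/2}\le cA_\eps^{1/2}.
\]
So $A_\eps$ and $\|Z_\eps\|_{L^{p_W}}$ are bounded. Since $p_W>6/5$, the space $W^{1,p_W}(\Omega)$ embeds compactly into $L^2(\Omega)$. This yields the second line of \eqref{eq:conv}, and $\varphi_0$ does not depend on $x_3$ because $\|\partial_3\varphi_\eps\|_{L^{p_W}}\le c\eps$. Finally, \eqref{eq:lsc} and the bound on $A_\eps$ show that $(\nabla'\varphi_0,m_0)\in L^2(\Omega,\R^3)$.
\end{proof}

\section{Main result: passage to the bending model}\label{sec:main}

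\subsection{Dimension reduction}

For a sequence converging as in \eqref{eq:conv}, we consider the four properties of \cite{BGLZ}:
\begin{enumerate}[label=(\Roman*)]
\item $\liminf_{\eps\to0}\calM_\eps(y_\eps)\ge\calM_0(y_0)$.
\item For each $\wh\varphi\in\calV_0$ there are $\wh\varphi_\eps\in\calV_1$ with $\wh\varphi_\eps\to\wh\varphi$ in $L^2(\Omega)$ and
\[\limsup_{\eps\to0}\calE_\eps(y_\eps,\wh\varphi_\eps)\le\calE_0(y_0,\wh\varphi).\]
\item For each $\wh y\in\calY_0$ there are $\wh y_\eps\in\calY_1$ with $\wh y_\eps\to\wh y$ in $W^{1,2}(\Omega,\R^3)$ and
\[\limsup_{\eps\to0}\calF_\eps(\wh y_\eps,\varphi_\eps)\le\calF_0(\wh y,\varphi_0).\]
\item $\liminf_{\eps\to0}\calE_\eps(y_\eps,\varphi_\eps)\ge\calE_0(y_0,\varphi_0)$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A5)} and \eqref{eq:H}. Then there are $y_0\in\calY_0$, $\varphi_0\in\calV_0$, $m_0\in L^2(\Omega)$, and a subsequence for which \eqref{eq:conv}, {\rm(I)}, {\rm(II)}, and {\rm(IV)} hold. Under {\rm(A6)}, property {\rm(III)} holds as well. Furthermore,
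\begin{equation}\label{eq:extra}
m_0=m_{y_0,\varphi_0}\qquad\text{and}\qquad\lim_{\eps\to0}\calE_\eps(y_\eps,\varphi_\eps)=\calE_0(y_0,\varphi_0)=\min_{\calV_0}\calE_0(y_0,\cdot).
\end{equation}
If \eqref{eq:P} is satisfied, then $\calE_0=\calE_0^\av$ and $m_0\in L^2(\omega)$.
\end{theorem}

Since $\calE_0\le\calE_0^\av$, property (II) also holds with $\calE_0^\av$, whether or not \eqref{eq:P} is satisfied. The consequence for saddle points is drawn as in \cite{AW} and \cite[Proposition 4.1]{BGLZ}.

\begin{corollary}
Assume {\rm(A1)--(A6)}, and let the pairs in \eqref{eq:H} be saddle points of $\calF_\eps$. Then $(y_0,\varphi_0)$ is a saddle point of $\calF_0$, and $\calF_\eps(y_\eps,\varphi_\eps)\to\calF_0(y_0,\varphi_0)$ along the subsequence.
\end{corollary}

\begin{proof}
We have $\calF_\eps(y_\eps,\wh\varphi_\eps)\le\calF_\eps(y_\eps,\varphi_\eps)\le\calF_\eps(\wh y_\eps,\varphi_\eps)$. By (I)--(III), all cluster points of the middle term lie between $\calF_0(y_0,\wh\varphi)$ and $\calF_0(\wh y,\varphi_0)$, for every $(\wh y,\wh\varphi)\in\calY_0\times\calV_0$. The choice $(\wh y,\wh\varphi)=(y_0,\varphi_0)$ identifies the limit, and the saddle inequalities follow.
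\end{proof}

\subsection{Proof of the lower and upper bounds}

In this subsection, $(y_\eps,\varphi_\eps)$ is the subsequence from Proposition~\ref{prop:comp}. We use the usual diagonal argument twice: if $a_{j,\eps}\ge0$ and $\lim_{j}\limsup_{\eps}a_{j,\eps}=0$, then $a_{j(\eps),\eps}\to0$ for a suitable choice of $j(\eps)$.

\begin{lemma}[Mechanical lower bound]\label{lem:I}
Property {\rm(I)} holds.
\end{lemma}

\begin{proof}
With $F_\eps$ and $R_\eps$ from Lemma~\ref{lem:def}, let $T_\eps:=(F_\eps-R_\eps)/\eps$ on $\omega_\eps\times J$ and $T_\eps:=0$ elsewhere. By \eqref{eq:rot}, we may pass to a subsequence that attains the lower limit and satisfies $T_\eps\wto T$ in $L^2(\Omega)$. For $i=1,2$ we have
\[
\partial_3(T_\eps e_i)=\eps^{-1}\partial_3\partial_iy_\eps=\partial_i(F_\eps e_3)\quad\text{in }\omega_\eps\times J .
\]
In the limit, $\partial_3(Te_i)=\partial_i\nu_{y_0}$ in the sense of distributions. Hence $G:=R_{y_0}^\top T$ satisfies $G_{2\times2}=x_3\Pi_{y_0}+s(x')$ for some $s\in L^2(\omega,\R^{2\times2})$.

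Let $G_\eps:=R_\eps^\top T_\eps$, so that $F_\eps=R_\eps(\Id+\eps G_\eps)$ on $\omega_\eps\times J$. Let $\chi_\eps$ be the indicator function of $\{x\in\omega_\eps\times J:|G_\eps|\le\eps^{-1/2}\}$. Since $\chi_\eps\to1$ and $R_\eps\to R_{y_0}$ boundedly in measure, $\chi_\eps(G_\eps-B)\wto G-B$ in $L^2$. By \eqref{eq:lin},
\[
\calM_\eps(y_\eps)\ge\int_\Omega\chi_\eps w_\eps(x,F_\eps)\dd x\ge\frac12\int_\Omega Q_3\big(x,\chi_\eps(G_\eps-B)\big)\dd x-c\big(\eps+r_W(c\sqrt\eps)\big).
\]
Weak lower semicontinuity and \eqref{eq:Q2} give
\[
\liminf_{\eps\to0}\calM_\eps(y_\eps)\ge\frac12\int_\Omega Q_2\big(x,x_3\Pi_{y_0}+s-B_{2\times2}\big)\dd x\ge\calM_0(y_0).\qedhere
\]
\end{proof}

\begin{lemma}[Recovery of potentials]\label{lem:II}
Property {\rm(II)} holds.
\end{lemma}

\begin{proof}
For $\psi\in\calV_0\cap C^\infty(\ol\omega)$ and $m\in C^\infty(\ol\Omega)$, let $\psi_\eps\in\calV_1$ be the function $\psi(x')+\eps\int_0^{x_3}m(x',t)\dd t$ minus its mean. Then $\psi_\eps\to\psi$ and $\nabla_\eps\psi_\eps\to(\nabla'\psi,m)$ uniformly. The $L^1$ convergence in Lemma~\ref{lem:perm} gives $\calE_\eps(y_\eps,\psi_\eps)\to\calE_*(y_0,\psi,m)$. The functional $\calE_*(y_0,\cdot,\cdot)$ is continuous on $\calV_0\times L^2(\Omega)$. It remains to approximate $(\wh\varphi,m_{y_0,\wh\varphi})$ by smooth pairs and to take a diagonal sequence.
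\end{proof}

The next lemma contains the new construction. The isometry is not assumed to be smooth.

\begin{lemma}[Recovery of deformations]\label{lem:rec}
Assume {\rm(A6)}. For every $y\in\calY_0$ there are $u_\eps\in\calY_1$ such that $u_\eps\to y$ in $W^{1,2}$, $\nabla_\eps u_\eps\to R_y$ in $L^2$, and $\calM_\eps(u_\eps)\to\calM_0(y)$.
\end{lemma}

\begin{proof}
1. Fix $g\in C^\infty(\ol\omega,\R^2)$ and $d\in C^\infty(\ol\Omega,\R^3)$, and put $\nu:=\nu_y$ and $v:=(\nabla'y)g$. Extend $y$ to $W^{2,2}(\R^2)$ and $\nu,v$ to $W^{1,2}(\R^2)$. Then $R:=(\nabla'y|\nu)$ belongs to $W^{1,2}(\R^2)$ and equals $R_y$ on $\omega$. Define $u_\eps\in C^\infty(\ol\Omega,\R^3)$ by
\[
u_\eps(x):=[y]_\eps(x')+\eps x_3[\nu]_\eps(x')+\eps[v]_\eps(x')+\eps^2\int_0^{x_3}d(x',t)\dd t-b_\eps,
\]
where the constant $b_\eps$ makes the mean vanish. Its scaled gradient is
\[
\nabla_\eps u_\eps=[R]_\eps+\eps\big(x_3\nabla'[\nu]_\eps+\nabla'[v]_\eps\,\big|\,d\big)+\eps^2\Big(\int_0^{x_3}\nabla'd\dd t\,\Big|\,0\Big).
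\]
On $\Omega$ we write $\nabla_\eps u_\eps=R(\Id+\eps G_\eps)$. Lemma~\ref{lem:moll}, applied to $R$ and $v$, gives
\begin{align}
&G_\eps\to G:=R^\top(x_3\nabla'\nu+\nabla'v\,|\,d)\ \text{ in }L^2(\Omega)&&\text{by (a)},\label{eq:r1}\\
&\|\dist(\nabla_\eps u_\eps,\SO)\|_{L^\infty(\Omega)}\to0&&\text{by (b) and (c)},\label{eq:r2}\\
&\eps\|\nabla_\eps^2u_\eps\|_{L^\infty(\Omega)}\to0&&\text{by (b)}.\label{eq:r3}
\end{align}
In particular, $\nabla_\eps u_\eps\to R_y$ in $L^2$.

2. By \eqref{eq:r1} and \eqref{eq:lin}, $w_\eps(\cdot,\nabla_\eps u_\eps)\to\frac12Q_3(\cdot,G-B)$ in measure. By \eqref{eq:r2} and \eqref{eq:upper}, these functions are dominated by the equi-integrable sequence $c(1+|G_\eps|^2)$. The hyperstress term tends to zero by \eqref{eq:r3}, since $\alpha_H\ge2+q_H$. Vitali's theorem therefore yields
\begin{equation}\label{eq:lim}
\lim_{\eps\to0}\calM_\eps(u_\eps)=\frac12\int_\Omega Q_3(x,G-B)\dd x .
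\end{equation}
Together with \eqref{eq:coer}, this also shows that $u_\eps\in\calY_1$ for small $\eps$.

3. It remains to choose $d$ and $g$. The expression $\partial_iy\cdot\partial_j\partial_ky$ is symmetric in $j,k$. It is antisymmetric in $i,k$ because $y$ is an isometry, so it vanishes. Hence $\nabla'y^\top\nabla'v=\nabla'g$ and $G_{2\times2}=x_3\Pi_y+\nabla'g$. The third column $R^\top d$ of $G$ ranges over a dense subset of $L^2(\Omega,\R^3)$. By \eqref{eq:Q2}, the infimum of \eqref{eq:lim} over $d$ is thus $\frac12\int_\Omega Q_2(x,x_3\Pi_y+\nabla'g-B_{2\times2})\dd x$. By (A6) and Lemma~\ref{lem:SV}, we can choose $g$ to bring this number arbitrarily close to
\[
\frac12\int_\Omega Q_2\big(x,x_3\Pi_y+\ol B_{2\times2}-B_{2\times2}\big)\dd x .
\]
This equals $\calM_0(y)$. Indeed, $Q_2$ does not depend on $x_3$ and its argument has zero thickness average, so adding a matrix $s(x')$ cannot decrease the integral over $J$.

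A diagonal argument for $\|\nabla_\eps u_\eps-R_y\|_{L^2}+|\calM_\eps(u_\eps)-\calM_0(y)|$ gives the required sequence. Its convergence in $W^{1,2}$ follows from Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:comp} and Lemmas~\ref{lem:I} and~\ref{lem:II} give \eqref{eq:conv}, (I), and (II). For any $u_\eps$ and $u$ as in Lemma~\ref{lem:perm}, inequality \eqref{eq:lsc} with $Z_\eps=\nabla_\eps\varphi_\eps$ shows that
\begin{equation}\label{eq:both}
\liminf_{\eps\to0}\calE_\eps(u_\eps,\varphi_\eps)\ge\calE_*(u,\varphi_0,m_0)\ge\calE_0(u,\varphi_0).
\end{equation}
For $u_\eps=y_\eps$ this is (IV). For the sequence $u_\eps=:\wh y_\eps$ that Lemma~\ref{lem:rec} assigns to $\wh y$, we have $\calM_\eps(\wh y_\eps)\to\calM_0(\wh y)$, and subtracting \eqref{eq:both} gives (III).

Finally, $\varphi_\eps$ minimizes $\calE_\eps(y_\eps,\cdot)$, so (II) implies $\limsup_{\eps}\calE_\eps(y_\eps,\varphi_\eps)\le\inf_{\calV_0}\calE_0(y_0,\cdot)$. Both inequalities in \eqref{eq:both} are therefore equalities for $u_\eps=y_\eps$, and \eqref{eq:extra} follows. Under \eqref{eq:P}, the function $m_{y,\varphi}$ is independent of $x_3$ for all $y$ and $\varphi$, which proves the last assertion.
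\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proofs of (III) and (IV) in \cite{BGLZ} compare $m_0$ with the minimizer among functions of $x'$ alone. The compactness argument, however, only places $m_0$ in $L^2(\Omega)$. We show that this step cannot be repaired unless \eqref{eq:P} holds. This section is not needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:sharp}
Suppose that $\bfk$ violates \eqref{eq:P}. Then there are $\nch\in L^\infty(\omega)$ and a sequence satisfying \eqref{eq:H} whose limits obey $m_0\notin L^2(\omega)$ and
\[
\lim_{\eps\to0}\calE_\eps(y_\eps,\varphi_\eps)<\calE_0^\av(y_0,\varphi_0).
\]
\end{proposition}

\begin{proof}
If $\mu(R^\top\bfk R)$ is independent of $x_3$ for some $R\in\SO$, then $\bfk Re_3$ is parallel to $\ol\bfk Re_3$ a.e. Suppose this were so for a countable dense set of rotations. Then, for a.e.\ $x$, every vector would be an eigenvector of $\ol\bfk(x')^{-1}\bfk(x)$, which is \eqref{eq:P}. We can therefore fix $R$ such that $\mu(R^\top\bfk R)$ depends on $x_3$.

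Let $y_\eps$ be the map $R(x',\eps x_3)$ minus its mean, so that $R_{y_0}=R$. Let $\varphi_\eps$ minimize the uniformly elliptic functional $\calE_\eps(y_\eps,\cdot)$. Then \eqref{eq:H} holds by \eqref{eq:upper} and Poincar\'e's inequality. By \eqref{eq:extra}, $\varphi_0$ is the minimizer of $\calE_0(y_0,\cdot)$.

As $\nch$ ranges over $L^\infty(\omega)$, these minimizers form a dense subspace of $\calV_0$. Indeed, any $\psi\in\calV_0$ orthogonal to all of them in the energy inner product satisfies $\int_\omega\nch\psi\dd x'=0$ for every $\nch$. On the other hand, $\{\varphi\in\calV_0:m_{y_0,\varphi}\in L^2(\omega)\}$ is closed and omits some affine function. For a suitable $\nch$ we thus have $m_0=m_{y_0,\varphi_0}\notin L^2(\omega)$, and so $\calE_0(y_0,\varphi_0)<\calE_0^\av(y_0,\varphi_0)$. The claim follows from \eqref{eq:extra}.
\end{proof}

\begin{example}
Take $\omega=(0,\pi)^2$, $\beta=\gamma=1$, $\bfk=\Id+x_3(e_1\otimes e_3+e_3\otimes e_1)$, $\nch=\cos x_1$, and $R=\Id$. The effective permittivity is $\mathrm{diag}(\frac{11}{12},1)$, while the one in $\calE_0^\av$ is $\mathbb I_2$. We find
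\[
\varphi_0=\tfrac{12}{11}\cos x_1,\quad m_0=\tfrac{12}{11}x_3\sin x_1,\quad
\calE_0(y_0,\varphi_0)=-\tfrac{33}{121}\pi^2<-\tfrac{30}{121}\pi^2=\calE_0^\av(y_0,\varphi_0).
\]
\end{example}

\begin{remark}
Property (III) can fail for $\calE_0^\av$ too. In the situation of Proposition~\ref{prop:sharp}, let $B=0$. With $\delta:=\dist(F,\SO)$, let $W=\delta^2/(1-4\delta^2)$ for $\delta<\frac12$ and $W=\infty$ otherwise. By \eqref{eq:extra}, $\nabla_\eps\varphi_\eps$ converges strongly in $L^2$. Consider any $u_\eps\to y_0$ in $W^{1,2}$ with $\calF_\eps(u_\eps,\varphi_\eps)\le C$. The choice of $W$ makes the tensors $\bfkappa(\cdot,\nabla_\eps u_\eps)$ uniformly bounded, so $\calM_\eps(u_\eps)$ is bounded. Lemmas~\ref{lem:def} and~\ref{lem:perm} then give $\calE_\eps(u_\eps,\varphi_\eps)\to\calE_0(y_0,\varphi_0)$. Since $\calM_0(y_0)=0$, we obtain $\liminf_\eps\calF_\eps(u_\eps,\varphi_\eps)>\calM_0(y_0)-\calE_0^\av(y_0,\varphi_0)$.
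\end{remark}

Two questions raised in \cite{BGLZ} are not addressed here. One is the existence of saddle points for fixed $\eps$. The other is the removal of (A6), which was achieved for purely elastic plates in \cite{PG}. In our proof, this assumption enters only in Step~3 of Lemma~\ref{lem:rec}.

\appendix
\section{Auxiliary tools}

\begin{theorem}[Geometric rigidity, {\cite[Theorem 3.1]{FJM1}}]\label{thm:rig}
Let $U\subset\R^3$ be a bounded Lipschitz domain. There is a constant $C(U)$ such that for every $u\in W^{1,2}(U,\R^3)$ some $R\in\SO$ satisfies
\[
\|\nabla u-R\|_{L^2(U)}\le C(U)\,\|\dist(\nabla u,\SO)\|_{L^2(U)} .
\]
The constant is invariant under translations and dilations of $U$.
\end{theorem}

Part (c) of the next lemma is the argument of Schoen and Uhlenbeck \cite{SU}.

\begin{lemma}\label{lem:moll}
Let $f\in W^{1,2}(\R^2,\R^N)$. As $\eps\to0$,
\begin{enumerate}[label={\rm(\alph*)}]
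\item $\eps^{-1}([f]_\eps-f)\to0$ and $\nabla'[f]_\eps\to\nabla'f$ in $L^2(\R^2)$;
\item $\eps\nabla'[f]_\eps\to0$ and $\eps^2\nabla'\nabla'[f]_\eps\to0$ uniformly;
\item if $f\in\Sigma$ a.e.\ in $\omega$ for a set $\Sigma\subset\R^N$, then $\dist([f]_\eps,\Sigma)\to0$ uniformly in $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eta$ is even, its Fourier transform satisfies $\eps^{-1}|\wh\eta(\eps\xi)-1|\le c\min\{|\xi|,\eps|\xi|^2\}$. The first claim in (a) follows from Plancherel's theorem and dominated convergence. The second is standard.

By absolute continuity of the integral, $\tau_\eps:=\sup_a\|\nabla'f\|_{L^2(D_\eps(a))}\to0$. The Cauchy--Schwarz inequality bounds both expressions in (b) by $c\tau_\eps$.

For $a\in\omega$, convexity gives $|D_\eps(a)\cap\omega|\ge\eps^2/c$. Hence, by Poincar\'e's inequality,
\[
\dist^2([f]_\eps(a),\Sigma)\le\frac c{\eps^2}\int_{D_\eps(a)}|f-[f]_\eps(a)|^2\dd x'\le c\tau_\eps^2.\qedhere
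\]
\end{proof}

The last lemma is an approximate form of Saint-Venant's classical compatibility theorem.

\begin{lemma}\label{lem:SV}
If $S\in L^2(\omega,\Sym(2))$ and $\curl\curl S=0$, then $S$ lies in the $L^2$ closure of the set $\{(\nabla'g)_\sym:g\in C^\infty(\ol\omega,\R^2)\}$.
\end{lemma}

\begin{proof}
After dilating about a point of $\omega$ and mollifying, we may assume that $S$ is smooth with $\curl\curl S=0$ on a convex neighborhood of $\ol\omega$. There $\curl S=\nabla'h$ for a smooth function $h$. The rows of $S+\big(\begin{smallmatrix}0&-h\\h&0\end{smallmatrix}\big)$ are curl free, so this matrix equals $\nabla'g$ for a smooth $g$. Its symmetric part is $S$.
\end{proof}

\end{document}
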